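\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Correlated Equilibria of Stochastic Games\\ with a Fixed Number of States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of computing stationary correlated and coarse correlated equilibria of discounted stochastic games with a fixed number $N$ of states, when at most $k$ players influence the transitions. An exact equilibrium can be found in polynomial time if $k(N-1)\le 1$, and the problem is PPAD-complete otherwise. In particular, it is PPAD-complete with two players and two states. For all fixed $N$ and $k$ we also give a fully polynomial approximation scheme, whose running time is polylogarithmic in the effective horizon.
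\end{abstract}

\section{Introduction}

In a \emph{discounted stochastic game} \cite{Shapley,Fink}, players $1,\dots,n$ move a system through a finite set $S$ of $N$ states. In state $s$, each player $i$ picks an action $a_i$ from a finite set $A_i(s)$. The profile $a=(a_1,\dots,a_n)$ determines a reward $r_i(s,a)$ for each player and a distribution $P(\cdot\mid s,a)$ of the next state. Future rewards are discounted by a factor $\gamma<1$.

A \emph{stationary correlated strategy} $\sigma$ assigns to each state $s$ a distribution $\sigma_s$ on profiles. At every visit to $s$, a mediator draws a fresh profile from $\sigma_s$ and tells each player her own component. We are concerned with two equilibrium notions for such strategies, and with one structural parameter of the game.

{\it Correlated equilibria. }
The strategy is a stationary correlated equilibrium (CE) if no player gains by disobeying the mediator. This is Aumann's notion \cite{Aumann}, carried over to stochastic games. It is the target of learning algorithms such as correlated Q-learning \cite{GH}. A stationary CE always exists, since a stationary Nash equilibrium does \cite{Fink}.

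{\it Coarse correlated equilibria. }
In a stationary coarse correlated equilibrium (CCE), we only rule out deviations that ignore the recommendations. The notion can be weakened further by allowing a gain of $\eps$, and by measuring the gain from one initial distribution instead of from every state.

{\it Controllers. }
A player is a \emph{controller} if her action can affect the transition probabilities. Games with a single controller form a classical subclass. In an unrestricted two-player game there are at most two controllers.

Precise definitions are in Section~\ref{sec:pre}.

\subsubsection*{Our Results}

With one state, a CE is the solution of a linear program. With an unbounded number of states, even an approximate stationary CCE is PPAD-hard to find \cite{DGZ,JMS,FKPP}. For zero-sum games, every fixed number of states admits an exact polynomial time algorithm \cite{HKLMT}. It is natural to ask whether correlated equilibria of general-sum games are tractable in the same regime. To our knowledge this was open for every fixed $N\ge2$. We give a complete answer.

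\vspace{5pt}
{\bf Theorem.}
{\em Fix $N\ge1$ and $k\ge0$. Consider discounted stochastic games with at most $N$ states, at most $k$ controllers and any number of players, given by explicit tables of total bitsize $L$.
\begin{enumerate}[(a)]
\item If $k(N-1)\le1$, an exact stationary CE can be computed in polynomial time.
\item If $k(N-1)\ge2$, computing an exact stationary CE is PPAD-complete. For two players and any fixed rational $\gamma\in(0,1)$, it is already PPAD-hard to compute a stationary $\eps$-CCE from a given initial distribution, with $\eps$ given in binary.
\item In all cases, a stationary $\eps$-CE can be computed in time polynomial in $L$ and $1/\eps$.
\end{enumerate}}
\vspace{5pt}

The algorithms produce the strongest of the notions above, and the hardness result concerns the weakest. So the same dichotomy holds for every notion in between. The minimal hard cases are two states with two controllers, and three states with one controller. In both of our constructions one of the states is absorbing. Thus correlated equilibria are hard to compute in two-player games with a \emph{single} nonabsorbing state.

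Part (c) shows that exponentially small $\eps$ is necessary in (b), unless PPAD is easy. The discount factor is part of the input in (a) and (c), so the running times are polynomial in $\log(1/(1-\gamma))$. Exact equilibria are output as real algebraic numbers. This cannot be avoided: a stationary CCE of a zero-sum game pays the value, and with a fixed number of states the algebraic degree of the value can still grow with the number of actions \cite{HKLMT}. The exponents in our time bounds depend on $N$ and $k$, and we have not tried to optimize them.

The earlier hardness results for stationary CCE are due to Daskalakis, Golowich and Zhang \cite{DGZ} and Jin, Muthukumar and Sidford \cite{JMS} for turn-based games, and to Farina, Kontogiannis, Panageas and Pollatos \cite{FKPP} for single-controller games. They hold at much coarser accuracy than ours, but the number of states grows with the circuit being simulated. We know of one result of a similar kind for a constant number of states. Anagnostides et al.\ \cite{ADFGSZ} study \emph{normal-form} correlated equilibria of finite-horizon games, in which a player sees her recommendations for all states in advance. For recommendations that are independent across states, they prove PPAD-hardness with three players, constantly many states and exponentially small $\eps$. They also give an approximation scheme for a fixed number of players. Their equilibrium notion is different from ours, and their results do not cover stationary CE or CCE.

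The number $k(N-1)$ is the dimension of a fixed point problem. Once the continuation payoffs of the controllers are known, the equilibrium conditions are linear, and each controller's incentives depend on her payoffs only up to an additive constant. In dimension one we find an approximate fixed point by bisection, as Adsul et al.\ \cite{AGMS} do for rank-one bimatrix games. In higher dimension we use a piecewise linear Brouwer function. To pass from an approximate to an exact equilibrium we use a technique of Hansen et al.\ \cite{HKLMT}. Cramer's rule turns a basis of the linear program into polynomials in the few continuation payoffs, and quantifier elimination then gives a separation bound of polynomial bitsize.

For hardness, we put a whole circuit inside one state. Mehta \cite{Mehta} showed that two-dimensional piecewise linear fixed point problems are PPAD-hard, and that a parametric linear program with rapidly decreasing costs can evaluate a circuit. We use a penalty form of her program as a zero-sum matrix game, so that correlation is of no help. As in \cite{FKPP}, a player's reward is then essentially set by the action of her opponent. With two states there is a further obstacle. A player's own continuation payoff enters her linear program through the objective, where it cannot serve directly as an input of the circuit. We let her copy it into a variable by minimizing a piecewise linear parabola, built from the sawtooth expansion of the square used by Yarotsky \cite{Yarotsky}.

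Part (c) follows the usual pattern of guessing payoffs and solving a linear program, as in \cite{ADFGSZ}. A uniform grid of guesses would cost time polynomial in $1/(1-\gamma)$. We guess the gaps between payoffs on a logarithmic scale instead, and round them in a way that preserves the Bellman inequalities.

\subsubsection*{Structure of the paper}
Section~\ref{sec:pre} gives definitions and the published results that we use. Section~\ref{sec:alg} proves part (a) and membership in PPAD, using the rounding theorem of Section~\ref{sec:round}. Section~\ref{sec:hard} proves the hardness claim of part (b). Section~\ref{sec:fptas} proves part (c).

\section{Preliminaries}\label{sec:pre}

\subsubsection*{Stochastic games}

All data are rational, rewards lie in $[0,1]$, and $0<\gamma<1$. We put $\lambda=1-\gamma$. The norm $\norm{\cdot}$ is the supremum norm, and $\one$ is the all-ones vector. Player $i$ is a controller if $P(\cdot\mid s,a)\ne P(\cdot\mid s,b,a_{-i})$ for some $s$, $a$ and $b\in A_i(s)$. We denote the set of controllers by $C$.

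The payoff of player $i$ under a stationary correlated strategy $\sigma$, starting in state $s$, is
\[
V_i^\sigma(s)=\lambda\,\E\Big[\sum_{\tau\ge0}\gamma^\tau r_i(s^\tau,a^\tau)\Big]\in[0,1],
\]
where $s^\tau$ and $a^\tau$ are the state and the profile in round $\tau$. A \emph{deviation} of player $i$ is a family $\phi$ of maps $\phi_s:A_i(s)\to A_i(s)$. It is \emph{coarse} if every $\phi_s$ is constant. We write $\phi\sigma$ for the strategy that draws $a$ from $\sigma_s$ and replaces $a_i$ by $\phi_s(a_i)$. We call $\sigma$ an \emph{$\eps$-CE} if
\begin{equation}\label{eq:def}
V_i^{\phi\sigma}(s)\le V_i^\sigma(s)+\eps
\end{equation}
for every player $i$, every deviation $\phi$ of $i$ and every state $s$. It is an \emph{$\eps$-CCE} if this holds for coarse deviations. It is an \emph{$\eps$-CCE from $\mu$} if, for coarse deviations, \eqref{eq:def} holds on average over $s\sim\mu$. The exact notions have $\eps=0$. A deviating player faces a discounted Markov decision process, so randomized or history-dependent deviations would gain no more.

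For $u\in\RR^S$ define
\[
q_i^u(s,a)=\lambda r_i(s,a)+\gamma\sum_{s'}P(s'\mid s,a)\,u(s'),
\qquad
(T_i^\sigma u)(s)=\E_{a\sim\sigma_s}q_i^u(s,a).
\]
The operator $T_i^\sigma$ is a monotone $\gamma$-contraction with fixed point $V_i^\sigma$. Hence
\begin{equation}\label{eq:compare}
T_i^\sigma u\ge u\ \Rightarrow\ V_i^\sigma\ge T_i^\sigma u\ge u,
\qquad\qquad
T_i^\sigma u\le u\ \Rightarrow\ V_i^\sigma\le u .
\end{equation}
Contraction also gives $\norm{V_i^\sigma-V_i^{\sigma'}}\le\lambda^{-1}\max_s\norm{\sigma_s-\sigma'_s}_1$. So an exact equilibrium can be rounded to a rational $\eps$-equilibrium of the same kind, using a number of bits polynomial in $L$ and $\log(1/\eps)$.

\subsubsection*{The equilibrium system}

Let $v=(v_i)_{i\in C}$ with $v_i\in\RR^S$, and put $v_i=0$ for $i\notin C$. For $\rho\ge0$ consider the inequalities
\begin{align}
\sum_{a:\,a_i=b}\sigma_s(a)\big(q_i^{v_i}(s,b',a_{-i})-q_i^{v_i}(s,a)\big)&\le\rho
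&&\text{for all $i$, $s$ and $b,b'\in A_i(s)$},\label{eq:I}\\
\big|(T_i^\sigma v_i)(s)-v_i(s)\big|&\le\rho
&&\text{for all $i\in C$ and all $s$}.\label{eq:II}
\end{align}
A pair $(v,\sigma)$ is a \emph{$\rho$-solution} if it satisfies these inequalities and $v\in[0,1]^{C\times S}$.

The left side of \eqref{eq:I} is linear in $\sigma$ and $2$-Lipschitz in $v$. It does not change when a constant is added to $v_i$. For $i\notin C$, it would be the same for any other choice of $v_i$. For fixed $v$, the inequalities \eqref{eq:I} with $\rho=0$ say that each $\sigma_s$ is a correlated equilibrium of a one-shot game. So they are feasible, and for rational $v$ we can solve them by linear programming. We fix a deterministic polynomial time algorithm for this and call its output $\sigma(v)$.

\begin{lemma}\label{lem:local}
A strategy $\sigma$ is an exact CE if and only if $(v,\sigma)$ is a $0$-solution for some $v$. In that case $v_i=V_i^\sigma$ for all $i\in C$.
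\end{lemma}
\begin{proof}
With $\rho=0$, condition \eqref{eq:II} says that $v_i=V_i^\sigma$ for $i\in C$. Given this, \eqref{eq:I} says that $T_i^{\phi\sigma}V_i^\sigma\le V_i^\sigma$ for every player $i$, controller or not, and every deviation $\phi$. By \eqref{eq:compare}, $\sigma$ is then a CE.

Conversely, let $v_i=V_i^\sigma$ for $i\in C$, and suppose that \eqref{eq:I} fails at $(i,s,b,b')$. Let $\phi$ replace $b$ by $b'$ at $s$ and change nothing else. Then $T_i^{\phi\sigma}V_i^\sigma\ge V_i^\sigma$, strictly at $s$. By \eqref{eq:compare}, $\phi$ is profitable from $s$.
\end{proof}

\subsubsection*{Real algebraic numbers}

A real algebraic number $\alpha$ is encoded by its minimal polynomial and an isolating interval. Elements of $\QQ(\alpha)$ are encoded as rational polynomials in $\alpha$. All polynomials are written densely. An exact equilibrium is output as a number $\alpha$ together with probabilities in $\QQ(\alpha)$. Linear algebra and sign tests in $\QQ(\alpha)$ take polynomial time, so Lemma~\ref{lem:local} lets us check such an output in polynomial time.

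\begin{theorem}[{see \cite[Chapters 13 and 14]{BPR}}]\label{thm:qe}
Fix a bound on the total number of variables. Given a first-order formula over the reals with integer coefficients, one can compute an equivalent quantifier-free formula in polynomial time. If the set it defines is nonempty, one can also compute in polynomial time a point of that set with all coordinates in one field $\QQ(\alpha)$.
\end{theorem}

\begin{theorem}[Beling \cite{Beling}]\label{thm:beling}
Feasibility of a system of linear inequalities with coefficients in $\QQ(\alpha)$ can be decided in time polynomial in the encoding size of the system and the degree of $\alpha$.
\end{theorem}

\subsubsection*{Fixed point problems}

\begin{theorem}[{Etessami and Yannakakis \cite[Proposition 2.2]{EY}}]\label{thm:ey}
Suppose that each instance of size $L$ specifies a map $f:[0,1]^d\to[0,1]^d$ that is $2^{\mathrm{poly}(L)}$-Lipschitz and can be evaluated at rational points in polynomial time. Then finding a rational $v$ with $\norm{f(v)-v}\le\delta$, for $\delta$ given in binary, is in PPAD.
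\end{theorem}

A \emph{linear circuit} has rational constants, and gates for addition, maximum, and multiplication by a rational constant.

\begin{theorem}[Mehta \cite{Mehta}]\label{thm:mehta}
It is PPAD-hard to find a fixed point of a map $[0,1]^2\to[0,1]^2$ given by a linear circuit.
\end{theorem}

\section{Algorithms}\label{sec:alg}

Throughout this section $N$ and $k$ are fixed. By Theorem~\ref{thm:round} below, there is a polynomial $p$ such that any rational $2^{-p(L)}$-solution can be turned into an exact CE in polynomial time. It therefore suffices to find such an approximate solution.

If $N=1$ or $C=\emptyset$, the inequalities \eqref{eq:I} do not depend on $v$, and $\sigma(0)$ is an exact CE. This settles the case $k(N-1)=0$.

\subsubsection*{Bisection for two states and one controller}

Let $S=\{1,2\}$ and $C=\{1\}$. For $x\in[-1,1]$ put $u_x=(x,0)\in\RR^S$ and
\[
e(x,\sigma)=(T_1^\sigma u_x)(1)-(T_1^\sigma u_x)(2)-x .
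\]
This function is linear in $\sigma$, up to the term $-x$. It is affine in $x$, with slope in $[-2,-\lambda]$. The first two terms differ by at most $\lambda+\gamma|x|\le1$. Hence $e(-1,\sigma)\ge0\ge e(1,\sigma)$ for every $\sigma$. Let $h=\lambda2^{-p(L)}/6$. The algorithm is as follows.

\begin{enumerate}
\item Set $x^-=-1$ and $x^+=1$.
\item While $x^+-x^->h$, let $x$ be the midpoint. Replace $x^-$ by $x$ if $e(x,\sigma(u_x))\ge0$, and replace $x^+$ by $x$ otherwise.
\item Put $\sigma^\pm=\sigma(u_{x^\pm})$. Choose $\pi\in[0,1]$ with $\pi e(x^-,\sigma^-)+(1-\pi)e(x^+,\sigma^+)=0$.
\item Output $\sigma=\pi\sigma^-+(1-\pi)\sigma^+$ and $v=V_1^\sigma$.
\end{enumerate}

\begin{proposition}\label{prop:bisect}
The algorithm runs in polynomial time and outputs a $2^{-p(L)}$-solution.
\end{proposition}
\begin{proof}
There are $O(\log(1/h))$ iterations, each solving a linear program of polynomial size. The loop maintains $e(x^-,\sigma^-)\ge0\ge e(x^+,\sigma^+)$, so $\pi$ exists. By the Lipschitz bounds, $|e(x^-,\sigma)|\le2h$, and the left sides of \eqref{eq:I} at $(u_{x^-},\sigma)$ are at most $2h$.

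Let $x^*=v(1)-v(2)$. Since $v=u_{x^*}+v(2)\one$ is the fixed point of $T_1^\sigma$, we have $e(x^*,\sigma)=0$. The bound on the slope gives $|x^*-x^-|\le2h/\lambda$. So the left sides of \eqref{eq:I} at $(v,\sigma)$ are at most $2h+4h/\lambda\le2^{-p(L)}$. The left sides of \eqref{eq:II} are zero.
\end{proof}

Together with Theorem~\ref{thm:round}, this proves part (a).

\subsubsection*{Membership in PPAD}

\begin{proposition}\label{prop:ppad}
For fixed $N$ and $k$, computing an exact stationary CE is in PPAD.
\end{proposition}
\begin{proof}
Let $d=|C|N$ and $h=2^{-p(L)-1}$. Take the standard (Kuhn) triangulation of $[0,1]^d$ with grid step $h$. At a grid point $v$, put $f(v)=(T_i^{\sigma(v)}v_i)_{i\in C}\in[0,1]^d$. Extend $f$ affinely over each simplex. The resulting map is $(d/h)$-Lipschitz and can be evaluated in polynomial time. By Theorem~\ref{thm:ey}, finding $v$ with $\norm{f(v)-v}\le h$ is in PPAD.

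Write such a $v$ as a convex combination $\sum_j\pi_jv^j$ of the vertices of a simplex containing it, so that $\norm{v-v^j}\le h$. Put $\sigma=\sum_j\pi_j\sigma(v^j)$. Each $\sigma(v^j)$ satisfies \eqref{eq:I} at $v$ with $\rho=2h$, and hence so does $\sigma$. For $i\in C$, the vector $T_i^\sigma v_i=\sum_j\pi_jT_i^{\sigma(v^j)}v_i$ is within $h$ of $f(v)_i$, and so within $2h$ of $v_i$. Thus $(v,\sigma)$ is a $2^{-p(L)}$-solution, and Theorem~\ref{thm:round} applies.
\end{proof}

\section{Separation bounds and exact equilibria}\label{sec:round}

The equilibrium system has many unknowns $\sigma_s(a)$, so we cannot apply Theorem~\ref{thm:qe} to it directly. We first eliminate these unknowns by fixing a basis. There may be exponentially many bases, but an approximate solution points to one that works.

\begin{theorem}\label{thm:round}
For each fixed $d$ there are a polynomial $p$ and a polynomial time algorithm with the following property. Given a game of size $L$ with $1\le|C|N\le d$ and a rational $2^{-p(L)}$-solution $(\hat v,\hat\sigma)$, the algorithm outputs an exact CE.
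\end{theorem}
\begin{proof}
We may assume that $|C|N=d$. Split each inequality \eqref{eq:II} into two, and replace $v_i(s)$ in it by $\sum_a\sigma_s(a)v_i(s)$. The system then reads $M(v)\sigma\le\rho\one$, where the entries of $M(v)$ are affine in $v$. Consider the linear program
\begin{equation}\label{eq:lp}
\min\ \rho\qquad\text{s.t.}\qquad M(v)\sigma\le\rho\one,\qquad\sigma\ge0,\qquad\sum_a\sigma_s(a)=1\ \text{ for all } s.
\end{equation}
The rows with $b=b'$ force $\rho\ge0$.

Compute an optimal vertex of \eqref{eq:lp} for $v=\hat v$. Choose a basis of constraints that are tight there, including the $N$ equations. Regard the basis as a square linear system with parameter $v$. By Cramer's rule, its solution has the form
\[
\sigma=y(v)/\Delta(v),\qquad\rho=y_0(v)/\Delta(v)
\]
whenever $\Delta(v)\ne0$. After scaling, $\Delta$, $y_0$ and the entries of $y$ are integer polynomials in $d$ variables, and $\Delta(\hat v)>0$. Their degrees and bitsizes are bounded by a polynomial in $L$ that does not depend on $\hat v$. Since $d$ is fixed, we can compute them by interpolation. Define
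\[
U=\{v\in[0,1]^d:\ \Delta(v)>0,\ \ y(v)\ge0,\ \ M(v)y(v)\le y_0(v)\one\}.
\]
For $v\in U$, the pair $(v,y(v)/\Delta(v))$ is a $\rho(v)$-solution, where $\rho(v)=y_0(v)/\Delta(v)\ge0$. Also $\hat v\in U$ and $\rho(\hat v)\le2^{-p(L)}$.

Let $\rho^*=\inf_U\rho$. It is the endpoint of the half-line
\[
\{t\in\RR:\ \exists v\in U\ \ y_0(v)\le t\,\Delta(v)\}.
\]
By Theorem~\ref{thm:qe}, this half-line is described by sign conditions on univariate integer polynomials of bitsize at most $p_0(L)$, for a polynomial $p_0$ depending only on $d$. The endpoint must be a root of one of the nonzero polynomials in the description. By Cauchy's bound, either $\rho^*=0$ or $\rho^*\ge2^{-p_0(L)-1}$. We take $p=p_0+2$. Then $\rho^*=0$.

The infimum need not be attained in $U$, since the basis may become singular in the limit. So let $X$ be the set of $v\in\RR^d$ such that
\[
\forall t>0\ \ \exists v'\in U:\qquad\norm{v-v'}_2^2\le t\quad\text{and}\quad y_0(v')\le t\,\Delta(v').
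\]
Since $\rho^*=0$ and the cube is compact, $X$ is nonempty. By Theorem~\ref{thm:qe}, we can compute a point $v^*\in X$ with coordinates in a field $\QQ(\alpha)$. By the definition of $X$, there are $\rho_j$-solutions $(v^j,\sigma^j)$ with $v^j\to v^*$ and $\rho_j\to0$. For any limit point $\sigma$ of the $\sigma^j$, the pair $(v^*,\sigma)$ is a $0$-solution.

Hence the polytope of strategies $\sigma$ with $M(v^*)\sigma\le0$ is nonempty. Go through its inequalities, and turn each into an equation if the system stays feasible, using Theorem~\ref{thm:beling} for the tests. At the end, the equations determine a vertex of the polytope, which we compute by linear algebra over $\QQ(\alpha)$. By Lemma~\ref{lem:local}, it is an exact CE.
\end{proof}

\section{Lower bounds for two and three states}\label{sec:hard}

If $k(N-1)\ge2$, then either $N\ge2$ and $k\ge2$, or $N\ge3$ and $k\ge1$. So the following theorem, together with Proposition~\ref{prop:ppad}, proves part (b).

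\begin{theorem}\label{thm:hard}
Fix a rational $\gamma\in(0,1)$. Computing an $\eps$-CCE from $\mu$, with $\eps$ given in binary, is PPAD-hard for each of the following classes of two-player games:
\begin{enumerate}[(i)]
\item games with three states, one of them absorbing, and a single controller;
\item games with two states, one of them absorbing.
\end{enumerate}
\end{theorem}

We reduce from the following form of Theorem~\ref{thm:mehta}. The rounding argument in its proof is standard \cite{EY}.

\begin{lemma}\label{lem:source}
Given a linear circuit for a map $F:[0,1]^2\to[\frac14,\frac34]^2$ and a rational $\delta\in(0,\frac18]$, it is PPAD-hard to find a rational $w\in[0,1]^2$ with $\norm{F(w)-w}\le2\delta$.
\end{lemma}
\begin{proof}
Let $G$ be an instance of Theorem~\ref{thm:mehta}. Put $F(w)=\frac14\one+\frac12G([2w-\frac12\one])$, where $[\cdot]$ truncates each coordinate to $[0,1]$. If $w$ is a fixed point of $F$, then $2w-\frac12\one$ is a fixed point of $G$.

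Given $\hat w$ with $\norm{F(\hat w)-\hat w}\le2\delta$, choose at each maximum gate an argument that attains the maximum at $\hat w$. The points of $[0,1]^2$ at which the same choices are valid form a polygon on which $F$ is affine. Minimizing $\norm{F(w)-w}$ over this polygon is a linear program whose bitsize is polynomial in the size of the circuit. Its optimum is at most $2\delta$. For a suitable $\delta$ of polynomial bitsize, the optimum is therefore zero.
\end{proof}

\subsection{Matrix games that evaluate circuits}

Let $f:[0,1]^2\to[\frac14,\frac34]$ be given by a linear circuit. Using $\max(x,y)=x+\max(0,y-x)$ and $f=\max(0,f)$, we can write the computation as
\[
z_l^*(w)=\max\{0,\ g_l(w,z_1^*(w),\dots,z_{l-1}^*(w))\}\quad(1\le l\le m),\qquad z_m^*(w)=f(w),
\]
where the $g_l$ are affine with coefficients of polynomial bitsize. By induction on $l$, we can compute an integer $K\ge1$ of polynomial bitsize that bounds three things: the absolute values of these coefficients, the sum $\sum_lz_l^*(w)$ for $w\in[0,1]^2$, and the Lipschitz constant of $f$. Put $\eta=1/(4K+1)$ and
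\[
D=\Big\{z\in\RR^m:\ z\ge0,\ \ \sum_{l<m}z_l\le K,\ \ \tfrac14\le z_m\le\tfrac34\Big\}.
\]
This polytope is the product of a simplex and an interval. It has $2m$ vertices and contains $z^*(w)$. Define
\[
\Phi_w(z)=\sum_{l=1}^m\eta^lz_l+\max\{0,\ g_1(w,z)-z_1,\ \dots,\ g_m(w,z)-z_m\}.
\]

\begin{lemma}\label{lem:phi}
For $w\in[0,1]^2$ and $z\in D$ we have $0\le\Phi_w(z^*(w))\le K$ and
\[
\Phi_w(z)\ge\Phi_w(z^*(w))+\tfrac12\eta^m\,|z_m-f(w)| .
\]
\end{lemma}
\begin{proof}
The maximum in $\Phi_w$ vanishes at $z^*(w)$, which gives the first claim. Let $\nu$ be the value of this maximum at $z$, and let $e=z-z^*(w)$. Since $z_l\ge0$ and $z_l\ge g_l(w,z)-\nu$,
\[
z_l\ge\max\{0,g_l(w,z)\}-\nu\ge z_l^*(w)-K\sum_{l'<l}|e_{l'}|-\nu .
\]
Therefore $|e_l|\le e_l+2\nu+2K\sum_{l'<l}|e_{l'}|$. Multiply by $\eta^l$, sum over $l$, and use $\sum_{l\ge1}\eta^l=1/(4K)$. We obtain
\[
\sum_l\eta^l|e_l|\le\sum_l\eta^le_l+\nu+\tfrac12\sum_l\eta^l|e_l| .
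\]
The first two terms on the right add up to $\Phi_w(z)-\Phi_w(z^*(w))$.
\end{proof}

We also need a piecewise linear parabola of exponential accuracy. For an integer $J\ge1$ let
\[
E=\Big\{t\in\RR^{J+1}:\ t\ge0,\ \ t_1\le1,\ \ t_2+\dots+t_{J+1}\le J\Big\}.
\]
This polytope has $2(J+1)$ vertices. Define
\[
\Psi(t)=\sum_{l=1}^J4^{1-l}\big(t_l-\tfrac14\big)+J\max\Big\{0,\ \max_{l\le J}\big(|2t_l-1|-t_{l+1}\big)\Big\}.
\]

\begin{lemma}\label{lem:psi}
Every $t\in E$ satisfies $\Psi(t)\ge t_1^2-J^24^{-J}$. For every $x\in[0,1]$ there is $t\in E$ with $t_1=x$ and $\Psi(t)\le x^2$.
\end{lemma}
\begin{proof}
We use the identity $t_l^2=t_l-\frac14+\frac14(2t_l-1)^2$. Let $\nu$ be the value of the outer maximum in $\Psi(t)$. Since $|2t_l-1|+t_{l+1}\le3J$, we have $(2t_l-1)^2-t_{l+1}^2\le3J\nu$. Hence
\[
t_l^2-\tfrac14t_{l+1}^2\le t_l-\tfrac14+\tfrac34J\nu .
\]
Multiplying by $4^{1-l}$ and summing gives $t_1^2-4^{-J}t_{J+1}^2\le\Psi(t)$. As $t_{J+1}\le J$, the first claim follows.

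For the second claim take $t_1=x$ and $t_{l+1}=|2t_l-1|$. All coordinates lie in $[0,1]$, so $t\in E$. Now $\nu=0$ and the displayed inequalities are equalities, so $\Psi(t)=x^2-4^{-J}t_{J+1}^2$.
\end{proof}

In a matrix game $Z$, the row player maximizes and the column player minimizes. A mixed column strategy $y$ is \emph{$\xi$-optimal} if $\max_iZ(i,y)$ exceeds the value of $Z$ by at most $\xi$. In the rest of this section, $i$ denotes a row and $j$ a column.

\begin{proposition}\label{prop:gadget}
Given $f$ as above and a rational $\delta\in(0,1]$, one can construct in polynomial time a family of matrix games of either of the two forms
\begin{align}
Z_w(i,j)&=H(i,j)+w_1b_1(i)+w_2b_2(i),\label{eq:R}\\
Z_w(i,j)&=H(i,j)+w_1b(i)-w_2c(j),\label{eq:RC}
\end{align}
with rational data and $b_1,b_2,b,c\ge0$, together with labels $o(j)\in\{\frac14,\frac34\}$ and a rational $\xi>0$, such that the following holds. For every $w\in[0,1]^2$, every $\xi$-optimal column strategy $y$ of $Z_w$ satisfies $|\E_{j\sim y}o(j)-f(w)|\le\delta$.
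\end{proposition}
\begin{proof}
Adding a constant to one of $b_1,b_2,b,c$ shifts all entries of $Z_w$ equally, so nonnegativity can be arranged at the end.

A maximum of affine functions on a polytope defines a matrix game. The rows are the affine functions, the columns are the vertices, and the entries are the function values. A column strategy is $\xi$-optimal exactly when its barycenter minimizes the maximum up to $\xi$. In both constructions, $o(j)$ is the coordinate $z_m$ of the vertex $j$. So $\E_{j\sim y}o(j)$ is the coordinate $z_m$ of the barycenter.

For \eqref{eq:R}, use $\Phi_w$ on $D$. It is a maximum of $m+1$ affine functions of $z$, and $w$ enters only their constant terms. So the game has the required form. By Lemma~\ref{lem:phi} we may take $\xi=\eta^m\delta/2$.

For \eqref{eq:RC}, put $\kappa=\delta^2/(12K^3)$ and $\xi=\kappa\eta^m\delta/4$. Let $J\ge1$ be least with $J^24^{-J}\le\kappa K$. On $E\times D$ consider
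\[
\Theta_w(t,z)=\Psi(t)+\kappa\,\Phi_{(w_1,t_1)}(z)-2w_2t_1 .
\]
The sum of the first two terms is a maximum of $(2J+1)(m+1)$ affine functions of $(t,z)$, and $w_1$ enters only their constant terms. The last term contributes $-w_2c(j)$, where $c(j)$ is twice the coordinate $t_1$ of the vertex $j$. So the game has the form \eqref{eq:RC}, and it has polynomial size.

Suppose that $(t,z)$ minimizes $\Theta_w$ up to $\xi$. Comparing with the point $(t,z^*(w_1,t_1))$ and using Lemma~\ref{lem:phi}, we get
\[
|z_m-f(w_1,t_1)|\le\frac{2\xi}{\kappa\eta^m}=\frac\delta2 .
\]
By Lemmas~\ref{lem:phi} and~\ref{lem:psi}, a suitable point with first coordinate $w_2$ shows that $\min\Theta_w\le-w_2^2+\kappa K$. The same lemmas give
\[
\Theta_w(t,z)\ge(t_1-w_2)^2-w_2^2-J^24^{-J}.
\]
Hence $(t_1-w_2)^2\le\kappa K+J^24^{-J}+\xi\le3\kappa K=\delta^2/(4K^2)$. It follows that $|f(w_1,t_1)-f(w)|\le\delta/2$, and so $|z_m-f(w)|\le\delta$.
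\end{proof}

\subsection{The stochastic games}

Let $F=(F_1,F_2)$ and $\delta$ be as in Lemma~\ref{lem:source}. In both games below, state $0$ is absorbing, with one action per player and zero rewards. The other states are called \emph{active}. All transition probability that we do not assign goes to state $0$. The initial distribution $\mu$ is uniform on the active states. A small number $\theta>0$ will be fixed after the games are described.

Given a strategy $\sigma$, it is convenient to drop the normalization of payoffs. For each player $p\in\{1,2\}$ put
\[
W_p=V_p^\sigma/\lambda,\qquad Q_p(s,a)=r_p(s,a)+\gamma\sum_{s'}P(s'\mid s,a)W_p(s').
\]
Then $W_p(0)=0$ and $W_p(s)=\E_{a\sim\sigma_s}Q_p(s,a)$.

\subsubsection*{Three states and one controller}

For $s\in\{1,2\}$, let $Z^s_w$ be a game of the form \eqref{eq:R} for $F_s$, with data $H^s,b_1^s,b_2^s,o^s$. In state $s$, player 1 picks a row $i$ and player 2 a column $j$ of this game. We set
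\[
r_1=o^s(j)+\theta H^s(i,j),\qquad r_2=\tfrac12-\theta H^s(i,j),\qquad
P(s'\mid s,i,j)=\frac\theta\gamma\,b^s_{s'}(i)\quad(s'=1,2).
\]
Player 2 is not a controller. Put $w=(W_1(1),W_1(2))$. Then
\begin{align*}
Q_1(s,i,j)&=\theta Z^s_w(i,j)+o^s(j),\\
Q_2(s,i,j)&=-\theta Z^s_w(i,j)+\tfrac12+\theta\sum_{s'=1}^2b^s_{s'}(i)\big(w_{s'}+W_2(s')\big).
\end{align*}

\subsubsection*{Two states}

Apply Proposition~\ref{prop:gadget} in the form \eqref{eq:RC} to $F_1$, and to $F_2$ with the roles of its two arguments exchanged. This gives games
\begin{align*}
Z^1_w(i,j)&=H^1(i,j)+w_1b^1(i)-w_2c^1(j),\\
Z^2_w(i',j')&=H^2(i',j')+w_2b^2(i')-w_1c^2(j'),
\end{align*}
with labels $o^1$ and $o^2$. There is one active state, called $1$, where both games are played at once. Player 1 picks $a_1=(i,j')$ and player 2 picks $a_2=(j,i')$. Thus each player is the column player of one game. Define
\[
H(a)=H^1(i,j)-H^2(i',j'),\qquad\beta_1(a_1)=b^1(i)+c^2(j'),\qquad\beta_2(a_2)=c^1(j)+b^2(i'),
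\]
and
\[
Z_w(a)=Z_w^1(i,j)-Z_w^2(i',j')=H(a)+w_1\beta_1(a_1)-w_2\beta_2(a_2).
\]
We set
\[
r_1=o^1(j)+\theta H(a),\qquad r_2=o^2(j')-\theta H(a),\qquad
P(1\mid1,a)=\frac\theta\gamma\big(\beta_1(a_1)+\beta_2(a_2)\big).
\]
Put $w=(W_1(1),W_2(1))$. Then
\begin{align*}
Q_1(1,a)&=\theta Z_w(a)+o^1(j)+\theta(w_1+w_2)\beta_2(a_2),\\
Q_2(1,a)&=-\theta Z_w(a)+o^2(j')+\theta(w_1+w_2)\beta_1(a_1).
\end{align*}

\subsection{Proof of Theorem~\ref{thm:hard}}

We treat the two games together. At an active state $s$, write $Z$ for the matrix $Z_w^s$ in the three-state game and for $Z_w$ in the two-state game. The formulas above show that
\begin{equation}\label{eq:szs}
Q_1(s,a)=\theta Z(a)+(\text{a function of }a_2),\qquad Q_2(s,a)=-\theta Z(a)+(\text{a function of }a_1).
\end{equation}
Such one-shot games are strategically zero-sum in the sense of Moulin and Vial \cite{MV}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
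Let $\xi$ be the smaller of the two tolerances given by Proposition~\ref{prop:gadget}. Let $B\ge1$ be an integer of polynomial bitsize that bounds all values of $|H^s|+b_1^s+b_2^s$ in the three-state game, or of $|H|+\beta_1+\beta_2$ in the two-state game. Set
\[
\theta=\min\Big\{\frac{\gamma\delta}B,\ \frac\xi{20B^2}\Big\},\qquad\eps=\lambda\theta^2 .
\]
Rewards at active states lie in $[\frac14-\delta,\frac34+\delta]\subseteq[0,1]$. The probability of moving to an active state is at most $\theta B/\gamma\le\delta$. So the game is well defined, and it has polynomial size.

Let $\sigma$ be an $\eps$-CCE from $\mu$. All values $W_p(s)$ lie between $0$ and $(\frac34+\delta)/(1-\delta)\le1$. In particular $w\in[0,1]^2$, and all entries of $Z$ have absolute value at most $B$. For $l=1,2$, let $y^l$ be the marginal distribution, under $\sigma$, of the column played in $Z_w^l$. The equation $W_p=\E Q_p$ gives
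\begin{equation}\label{eq:readout}
|w_l-\E_{y^l}o^l|\le\theta B\le\delta .
\end{equation}
It remains to show that each $y^l$ is $\xi$-optimal.

Let
\[
R_p(s)=\max_{b\in A_p(s)}\ \E_{a\sim\sigma_s}\big[Q_p(s,b,a_{-p})-Q_p(s,a)\big]
\]
be the one-step regret of player $p$. It may be negative, and $R_p(0)=0$. At an active state, let $x$ and $y$ be the marginals of $\sigma_s$ for players 1 and 2. By \eqref{eq:szs},
\[
R_1(s)=\theta\Big(\max_{a_1}Z(a_1,y)-\E_{\sigma_s}Z\Big),\qquad
R_2(s)=\theta\Big(\E_{\sigma_s}Z-\min_{a_2}Z(x,a_2)\Big).
\]
Hence $|R_p(s)|\le2\theta B$, and $R_1(s)+R_2(s)=\theta\gap(s)$, where
\[
\gap(s)=\max_{a_1}Z(a_1,y)-\min_{a_2}Z(x,a_2)\ge0 .
\]

Let $\phi$ be the coarse deviation of player $p$ that attains $R_p(s)$ in every state. Let $r_p^\phi$ and $P_\phi$ be the expected reward vector and the transition matrix of $\phi\sigma$. Then $r_p^\phi+\gamma P_\phi W_p-W_p=R_p$, and therefore
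\[
\frac{V_p^{\phi\sigma}-V_p^\sigma}\lambda=\sum_{\tau\ge0}(\gamma P_\phi)^\tau R_p .
\]
The term with index $\tau\ge1$ has norm at most $(\theta B)^\tau\cdot2\theta B$, and $\theta B\le\frac12$. Averaging over $\mu$ and using the equilibrium condition, we obtain
\[
\sum_s\mu(s)R_p(s)\le\eps/\lambda+4\theta^2B^2\le5\theta^2B^2 .
\]
Add these inequalities for the two players. Since $\mu(s)\ge\frac12$ at active states and all gaps are nonnegative, $\gap(s)\le20\theta B^2\le\xi$ at every active state.

In the three-state game, $\gap(l)$ is the duality gap of the marginal strategies in $Z_w^l$. In the two-state game, $\gap(1)$ is the sum of the duality gaps of the marginal strategies in $Z_w^1$ and $Z_w^2$, and both summands are nonnegative. In either case $y^l$ is $\xi$-optimal in $Z_w^l$ for $l=1,2$. Proposition~\ref{prop:gadget} and \eqref{eq:readout} now give $\norm{F(w)-w}\le2\delta$. The point $w$ is computed from $\sigma$ by solving a linear system, so Lemma~\ref{lem:source} completes the proof.
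\end{proof}

\section{An approximation scheme for all discount factors}\label{sec:fptas}

We now prove part (c). Fix $N$ and $k$, and assume that $1/\eps$ is a positive integer. Put $\eta=\eps/(20N)$ and
\[
\mathcal G=\{0\}\cup\big(\{\lambda\eta(1+\eta)^j:\ j=0,1,2,\dots\}\cap[0,2]\big).
\]
Let $\mathcal X$ be the set of vectors in $\RR^S$ that vanish at one designated state and whose consecutive differences, after sorting the entries, lie in $\mathcal G$. Then
\[
\mathcal X=-\mathcal X,\qquad|\mathcal X|\le N!\,|\mathcal G|^{N-1},\qquad
|\mathcal G|=O\Big(\frac1\eps\log\frac2{\lambda\eps}\Big).
\]
The elements of $\mathcal X$ have bitsize polynomial in $L$ and $1/\eps$.

The next lemma replaces a payoff vector by a translate of an element of $\mathcal X$, while keeping all its Bellman inequalities. We stretch higher gaps slightly more than lower ones. The rounding errors then favor upward moves over downward moves, so they do not accumulate over the horizon $1/\lambda$.

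\begin{lemma}\label{lem:net}
For every $v\in[0,1]^S$ there are $\underline v,\overline v\in\mathcal X+\RR\one$ with
\[
v-\tfrac\eps2\one\le\underline v\le v\le\overline v\le v+\tfrac\eps2\one
\]
such that, for every state $s$, every $R\in[0,1]$ and every distribution $\pi$ on $S$,
\begin{align*}
\lambda R+\gamma\,\pi\cdot v\ge v(s)\quad&\Longrightarrow\quad\lambda R+\gamma\,\pi\cdot\underline v\ge\underline v(s),\\
\lambda R+\gamma\,\pi\cdot v\le v(s)\quad&\Longrightarrow\quad\lambda R+\gamma\,\pi\cdot\overline v\le\overline v(s).
\end{align*}
\end{lemma}
\begin{proof}
It suffices to construct $\underline v$. We then get $\overline v$ by applying the construction to $\one-v$, with $1-R$ in place of $R$, and subtracting the result from $\one$.

Number the states so that $v(1)\le\dots\le v(N)$, and let $g_j=v(j+1)-v(j)$. Note that $(1+\eta)^N\le1+2N\eta\le2$. If $g_j<\lambda\eta$, put $g_j'=0$. Otherwise choose $g_j'\in\mathcal G$ with
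\[
(1+\eta)^{j-1}g_j\le g_j'\le(1+\eta)^jg_j .
\]
Define $w$ by $w(1)=v(1)$ and $w(j+1)=w(j)+g_j'$. Then $w\in\mathcal X+\RR\one$. Since $|g_j'-g_j|\le2N\eta g_j+\lambda\eta$ and $\sum_jg_j\le1$, we have $\norm{w-v}\le3N\eta$. Put $\underline v=w-7N\eta\one$. Every entry of $v-\underline v$ then lies between $4N\eta$ and $10N\eta=\eps/2$.

Fix $s$ and let $\vartheta=(1+\eta)^{s-1}\in[1,1+2N\eta]$. For $j\ge s$ we have $g_j'\ge\vartheta g_j-2\lambda\eta$. For $j<s$ we have $g_j'\le\vartheta g_j$. Hence, for every state $s'$,
\[
w(s')-w(s)\ge\vartheta\big(v(s')-v(s)\big)-2N\lambda\eta .
\]
The hypothesis $\lambda R+\gamma\,\pi\cdot v\ge v(s)$ says that $\gamma\sum_{s'}\pi(s')(v(s')-v(s))\ge\lambda(v(s)-R)$. Therefore
\begin{align*}
\lambda R+\gamma\,\pi\cdot\underline v-\underline v(s)
&=\lambda\big(R-\underline v(s)\big)+\gamma\sum_{s'}\pi(s')\big(w(s')-w(s)\big)\\
&\ge\lambda\Big(v(s)-\underline v(s)+(\vartheta-1)\big(v(s)-R\big)-2N\eta\Big)\\
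&\ge\lambda\,(4N\eta-2N\eta-2N\eta)=0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:fptas}
For fixed $N$ and $k$, a rational $\eps$-CE can be computed by solving
\[
O\Big(\Big(\frac1\eps\log\frac2{\lambda\eps}\Big)^{2k(N-1)}\Big)
\]
linear programs, each of bitsize polynomial in $L$ and $1/\eps$.
\end{theorem}
\begin{proof}
Enumerate all choices of $x_i,x_i'\in\mathcal X$ for $i\in C$. For each choice, take as unknowns a strategy $\sigma$ and real numbers $c_i,c_i'$ for $i\in C$. Write $\underline v_i=x_i+c_i\one$ and $\overline v_i=x_i'+c_i'\one$. For players outside $C$, impose \eqref{eq:I} with $\rho=0$. For each $i\in C$, impose
\begin{equation}\label{eq:cert}
T_i^\sigma\underline v_i\ge\underline v_i,\qquad
T_i^{\phi\sigma}\overline v_i\le\overline v_i\ \text{ for all deviations $\phi$ of $i$},\qquad
\overline v_i-\underline v_i\le\eps\one .
\end{equation}
The first condition is linear in the unknowns, since $T_i^\sigma\underline v_i=T_i^\sigma x_i+\gamma c_i\one$. The second says that, for every $s$,
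\[
\sum_{b\in A_i(s)}\ \max_{b'\in A_i(s)}\ \sum_{a:\,a_i=b}\sigma_s(a)\,q_i^{x_i'}(s,b',a_{-i})+\gamma c_i'\le x_i'(s)+c_i' .
\]
This becomes linear after we introduce one variable for each maximum. So each choice gives a linear program of the stated size, and there are at most $|\mathcal X|^{2k}$ choices.

Any feasible $\sigma$ is an $\eps$-CE. For a controller, \eqref{eq:compare} and \eqref{eq:cert} give
\[
V_i^{\phi\sigma}\le\overline v_i\le\underline v_i+\eps\one\le V_i^\sigma+\eps\one .
\]
The other players have no profitable deviation, as in the proof of Lemma~\ref{lem:local}.

At least one of the programs is feasible. Let $\sigma$ be an exact CE and let $v_i=V_i^\sigma$. By Lemma~\ref{lem:local}, $T_i^\sigma v_i=v_i$ and $T_i^{\phi\sigma}v_i\le v_i$ for all $\phi$, and the constraints for players outside $C$ hold. For each $i\in C$, apply Lemma~\ref{lem:net} to $v_i$, taking $R$ and $\pi$ to be the expected reward and the next-state distribution at $s$ under $\sigma$ or $\phi\sigma$. The resulting vectors $\underline v_i$ and $\overline v_i$ satisfy \eqref{eq:cert}.
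\end{proof}

Since $\log(1/\lambda)=O(L)$, the total running time is polynomial in $L$ and $1/\eps$. This proves part (c).

\begin{thebibliography}{99}

\bibitem{AGMS} B.~Adsul, J.~Garg, R.~Mehta and M.~Sohoni. Rank-1 bimatrix games: a homeomorphism and a polynomial time algorithm. In \emph{Proc.\ STOC}, 2011.

\bibitem{ADFGSZ} I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm and B.~H.~Zhang. Normal-form correlation in Markov games. arXiv:2610.03621, 2026.

\bibitem{Aumann} R.~J.~Aumann. Subjectivity and correlation in randomized strategies. \emph{J.\ Math.\ Econom.}, 1:67--96, 1974.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{Beling} P.~A.~Beling. Exact algorithms for linear programming over algebraic extensions. \emph{Algorithmica}, 31:459--478, 2001.

\bibitem{DGZ} C.~Daskalakis, N.~Golowich and K.~Zhang. The complexity of Markov equilibrium in stochastic games. In \emph{Proc.\ COLT}, PMLR 195:4180--4234, 2023.

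\bibitem{EY} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J.\ Comput.}, 39:2531--2597, 2010.

\bibitem{FKPP} G.~Farina, A.~Kontogiannis, I.~Panageas and V.~Pollatos. The complexity of computing coarse correlated equilibria in Markov games with a single controller. arXiv:2607.10897, 2026.

\bibitem{Fink} A.~M.~Fink. Equilibrium in a stochastic $n$-person game. \emph{J.\ Sci.\ Hiroshima Univ.\ Ser.\ A-I}, 28:89--93, 1964.

\bibitem{GH} A.~Greenwald and K.~Hall. Correlated Q-learning. In \emph{Proc.\ ICML}, 2003.

\bibitem{HKLMT} K.~A.~Hansen, M.~Kouck\'y, N.~Lauritzen, P.~B.~Miltersen and E.~P.~Tsigaridas. Exact algorithms for solving stochastic games. In \emph{Proc.\ STOC}, 2011. Full version on arXiv, 2012.

\bibitem{JMS} Y.~Jin, V.~Muthukumar and A.~Sidford. The complexity of infinite-horizon general-sum stochastic games. In \emph{Proc.\ ITCS}, 2023. arXiv:2204.04186.

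\bibitem{Mehta} R.~Mehta. Constant rank bimatrix games are PPAD-hard. In \emph{Proc.\ STOC}, 2014. arXiv:1402.3350.

\bibitem{MV} H.~Moulin and J.-P.~Vial. Strategically zero-sum games: the class of games whose completely mixed equilibria cannot be improved upon. \emph{Internat.\ J.\ Game Theory}, 7:201--221, 1978.

\bibitem{Shapley} L.~S.~Shapley. Stochastic games. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA}, 39:1095--1100, 1953.

\bibitem{Yarotsky} D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94:103--114, 2017.

\end{thebibliography}

\end{document}
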